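\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Der}{\mathop{\rm Der}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}
\newcommand{\sig}{\mathop{\rm sig}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\A}{{\mathcal A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
}
\allowdisplaybreaks

\begin{document}

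\begin{center}
\LARGE\bf Contraction Criteria for Lie Algebras\\ of Arbitrary Dimension
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Two questions of Nesterenko and Popovych on the completeness of necessary contraction criteria are answered.
A single criterion, which concerns zeros of covariant systems of quadratic forms, is proved to be complete in every dimension over both the real and complex fields.

Criteria based on the law of inertia are shown to distinguish all nonisomorphic real Lie algebras. Nevertheless, they do not determine real contractions.
The de Sitter algebra $so(4,1)$ is not contracted to $iso(2,2)$, although the inertia inequalities hold in this pair for every covariant quadratic form, of any degree and on any representation.

The failure persists if the forms may depend on any bounded number of vectors and covectors, and it is universal.
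Among the pairs passing all these tests, every closed semialgebraic set occurs as the locus where a contraction exists, and recognizing contractions is complete for the existential theory of the reals.
\end{abstract}

\section{Introduction}

Contractions were introduced by Segal~\cite{Segal} and by In\"on\"u and Wigner~\cite{IW} to describe how the symmetry of one physical theory turns into that of another.
The standard example is the passage from the de Sitter algebra $so(4,1)$ to the Poincar\'e algebra $iso(3,1)$.
The basic problem of the theory is to decide whether a given Lie algebra is contracted to another one.

A contraction is established by exhibiting its matrix. Its absence is established by means of \emph{necessary criteria}.
Many of them compare ranks of linear maps built from the bracket, e.g., those defining the center, the derived series, the cohomology or generalized derivations~\cite{BS,NH}.
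Others concern the existence of special subspaces~\cite{GO1,Seeley}.
The criterion specific to the real field goes back to Segal: the positive and negative indices of inertia of the Killing form cannot increase under a contraction.
Such criteria underlie the classifications in low dimensions \cite{BS,GO1,NP,Seeley} and remain the main working tool~\cite{SN}.

Nesterenko and Popovych~\cite{NP} collected seventeen criteria and used them to classify the real and complex contractions up to dimension four.
They found that the Killing form is not enough over~$\R$ and introduced modified Killing forms, which settled the remaining cases.
Their paper ends with several questions, including the following two.
\begin{enumerate}\itemsep=0ex
\item[(I)] Does there exist a list of criteria which is sufficient in all dimensions?
\item[(II)] Does the inertia of the Killing forms and their modifications account for the difference between real and complex contractions in all dimensions, or are further criteria of this type needed?
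\end{enumerate}

Over algebraically closed fields there are a valuative description of orbit closures~\cite{GO2} and algorithms for testing membership in them~\cite{Popov}.
For general group actions this membership problem is NP-hard, and over~$\R$ it is equivalent to the existential theory of the reals~\cite{BILPS}.
These results do not say which kinds of criteria suffice over~$\R$.
Several theorems suggest that the law of inertia should suffice once enough forms are admitted.
Inertia inequalities describe the closures of conjugacy classes in the real classical groups~\cite{Dj}, a single matrix inequality describes the orbit space of a compact group~\cite{PS}, and signatures separate the connected components of a real affine variety~\cite{Mahe}.

The purpose of this paper is to answer questions (I) and (II). To this end we consider all criteria of a given type at once. The results are as follows.

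The answer to (I) is positive. A contraction $\g\to\g_0$ exists if and only if every covariant \emph{system} of quadratic forms having a nontrivial zero for~$\g$ has one for~$\g_0$. One system, depending on~$\g$, determines all contractions of~$\g$ (Theorem~\ref{ThComplete}).

The answer to (II) is negative, and no additional forms can change it.
The inertia of covariant quadratic forms determines a real Lie algebra up to isomorphism (Theorem~\ref{ThForms}), but it does not determine contractions.
For the pairs $(so(p,q),iso(p',q'))$ with $p+q$ odd we find exactly what all inertia criteria together detect, and it is no more than the Killing form detects (Theorem~\ref{ThOrth}). This gives a counterexample in dimension ten.

One may try to repair the method by letting the forms depend on elements of the algebra and of its dual, as is done for ranks in~\cite{NP}.
No bounded number of such arguments is enough. In fact, an arbitrary problem on real solvability of equations can be hidden in a pair of algebras which passes all these tests and admits a complex contraction (Theorem~\ref{ThUniversal} and its corollaries).

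The paper is organized as follows.
Section~\ref{SecDef} contains the definitions and the three types of criteria.
The complete criterion is obtained in Section~\ref{SecComplete}.
Complex contractions and real forms are treated in Section~\ref{SecForms}.
The key inequality for signatures is proved in Section~\ref{SecOrth} and applied there to pseudo-orthogonal algebras.
Section~\ref{SecAux} is devoted to criteria with auxiliary arguments.
Remaining problems are listed in the Conclusion.

\section{Definitions and necessary contraction criteria}\label{SecDef}

Let $V$ be an $n$-dimensional space over $\K=\R$ or $\CC$, and let $\A=\Lambda^2V^*\otimes V$.
A Lie algebra is a pair $\g=(V,\mu)$, where $\mu\in\A$ satisfies the Jacobi identity.
The group $GL(V)$ acts on~$\A$ by $(U\cdot\mu)(x,y)=U\mu(U^{-1}x,U^{-1}y)$.

\begin{definition}
The algebra $\g=(V,\mu)$ is \emph{contracted} to $\g_0=(V,\mu_0)$, written $\g\to\g_0$, if
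$U_\varepsilon^{-1}\cdot\mu\to\mu_0$ as $\varepsilon\to+0$ for a continuous function $U\colon(0,1]\to GL(V)$.
\end{definition}

Equivalently, $\mu_0$ lies in the Euclidean closure of the orbit of~$\mu$; the proof of Theorem~\ref{ThComplete} also shows this.
Over~$\CC$ the Euclidean closure of an orbit equals its Zariski closure. Over~$\R$ it may be smaller.

By a \emph{module} we mean a finite-dimensional rational representation over~$\K$.

\begin{definition}
A \emph{covariant with $k$ auxiliary arguments} is a polynomial $GL(V)$-equivariant map from $\A\times V^k\times(V^*)^k$ to a module.
It is called a covariant \emph{operator}, \emph{form} or \emph{system} if its target is ${\rm Hom}(W,W')$, $S^2W^*$ or $S^2W^*\otimes W'$, respectively, where $W$ and $W'$ are modules.
Unless auxiliary arguments are mentioned, $k=0$.
\end{definition}

Neither the degree nor the modules are restricted.
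By complete reducibility, a covariant defined on a closed invariant subvariety of~$\A$ extends to~$\A$.

The value of a covariant system is a quadratic map $W\to W'$. We call it \emph{isotropic} if it vanishes at a nonzero vector of~$W$.
For a real quadratic form, $\rank_+$ and $\rank_-$ denote the indices of inertia, and $\sig=\rank_+-\rank_-$.
For a covariant form~$Q$ with auxiliary arguments we put
\[
\rank_\pm Q(\g)=\max\{\rank_\pm Q(\mu,x,\xi)\mid x\in V^k,\ \xi\in(V^*)^k\}.
\]

\begin{lemma}\label{LemNecessary}
If $\g\to\g_0$, then the following criteria hold.
\begin{enumerate}\itemsep=0ex
\item[\rm1)] {\rm(Rank.)} $\rank\Phi(\mu_0)\leqslant\rank\Phi(\mu)$ for every covariant operator~$\Phi$.
\item[\rm2)] {\rm(Inertia, $\K=\R$.)} $\rank_\pm Q(\g_0)\leqslant\rank_\pm Q(\g)$ for every covariant form~$Q$ with any number of auxiliary arguments.
\item[\rm3)] {\rm(Isotropy.)} A covariant system which is isotropic at~$\mu$ is isotropic at~$\mu_0$.
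\end{enumerate}
\end{lemma}

\begin{proof}
All these characteristics are constant on orbits.
The rank and the indices of inertia of a matrix are lower semicontinuous, and a maximum of lower semicontinuous functions is lower semicontinuous.
Isotropy is a closed condition because the unit sphere of~$W$ is compact.
\end{proof}

\begin{definition}
For real Lie algebras we write $\g\succcurlyeq_k\g_0$ if criterion~2) holds for all covariant forms with $k$ auxiliary arguments.
\end{definition}

These relations are transitive and become stronger as $k$ grows.

\begin{example}
The modified Killing forms $\tr(\ad_u\ad_v)+\alpha\tr(\ad_u)\tr(\ad_v)$ of~\cite{NP} are covariant forms on $W=V$.
The Hermite matrix $(\tr\ad_x^{\,i+j})_{i,j=0}^{n-1}$, whose signature counts the distinct real eigenvalues of~$\ad_x$, is a covariant form with one auxiliary argument.

The isotropy criterion generalizes the criterion on Abelian subalgebras from~\cite{GO1}.
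Indeed, the $j$-dimensional Abelian subalgebras are described in $\Lambda^jV$ by the Pl\"ucker quadrics and by linear equations $\ell_\mu(w)=0$. The latter can be written in the quadratic form $\ell_\mu(w)\otimes w=0$.
\end{example}

We shall also use the following standard fact.

\begin{lemma}\label{LemOrbit}
Let a real algebraic group act algebraically on a real variety, and let $g_p^{-1}y\to y$ as $p\to\infty$.
Then $g_p=g'_pc_p$, where $g'_py=y$ and $c_p\to1$.
\end{lemma}

\begin{proof}
The orbit is locally closed, so the orbit map is open onto it. Hence $g_p^{-1}y=c_p^{-1}y$ for some $c_p\to1$.
\end{proof}

\section{A complete contraction criterion}\label{SecComplete}

\begin{theorem}\label{ThComplete}
For every real or complex Lie algebra $\g=(V,\mu)$ there is a covariant system~$Q_\g$ such that $\g\to(V,\mu_0)$ if and only if $Q_\g(\mu_0)$ is isotropic.
In particular, the isotropy criterion is necessary and sufficient in every dimension.
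\end{theorem}

\begin{proof}
All varieties in this proof are defined over~$\K$, and $G=GL(V)$.
Let $G$ act on $\PP({\rm End}\,V\oplus\K)$ by left multiplication in the first summand.
Denote by~$Y_0$ the Zariski closure of
\[
Y^\circ=\{(U\cdot\mu,[U:1])\mid U\in G\}\subset\A\times\PP({\rm End}\,V\oplus\K).
\]
The set $Y^\circ$ is an open orbit in~$Y_0$, and it is isomorphic to~$G$.
Hence its $\K$-points project exactly onto the orbit of~$\mu$ under $G(\K)$. Other real forms of~$\g$ do not appear.

By functorial resolution of singularities \cite[Theorem~3.36 and Proposition~3.9.1]{Kollar}, a finite sequence of blow-ups of $G$-invariant ideal sheaves gives a smooth variety $Y\to Y_0$, and this map is an isomorphism over~$Y^\circ$.
Let $\pi\colon Y\to\A$ be the projection.

The set $Y(\K)$ is an analytic manifold of dimension~$n^2$ over~$\K$, and the complement of $Y^\circ(\K)$ is locally a proper analytic subset.
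Therefore every point of $Y(\K)$ is the end of an arc lying in $Y^\circ(\K)$, and every point of $\pi(Y(\K))$ is a contraction of~$\g$.
Conversely, $\pi$ is projective, so $\pi(Y(\K))$ is closed and contains the Euclidean closure of the orbit.
Thus $\pi(Y(\K))$ is precisely the set of contractions of~$\g$.

It remains to write equations for~$Y$.
Suppose that $Y_i$ is a closed invariant subvariety of $\A\times\PP(W_i)$ and $\mathcal I$ is an invariant ideal sheaf on it.
For large~$e$ the sheaf $\mathcal I(e)$ is generated by a finite-dimensional invariant space~$T_i$ of sections.
The blow-up of~$\mathcal I$ is then closed in $Y_i\times\PP(T_i^*)$, and hence in $\A\times\PP(W_i\otimes T_i^*)$.
By induction, $Y$ is a closed invariant subvariety of $\A\times\PP(W)$ for a module~$W$.

Choose a finite-dimensional invariant space~$T$ of polynomials $f(\nu,w)$, homogeneous of a common degree $e\geqslant1$ in~$w$, whose zero set is~$Y$.
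There is a covariant operator $\ell_\nu\colon S^eW\to T^*$ with $\ell_\nu(w^e)(f)=f(\nu,w)$.
Let $Q_\g(\nu)$ be the system on $S^eW$ consisting of the quadrics that define the Veronese variety and of the map $u\mapsto\ell_\nu(u)\otimes u$.
Its nonzero zeros over~$\K$ are the multiples of the vectors~$w^e$ with $(\nu,[w])\in Y(\K)$. So it is isotropic if and only if $\nu\in\pi(Y(\K))$.
\end{proof}

\begin{remark}
Passing to a smooth proper model in order to control rational points is the idea of the Lang--Nishimura lemma~\cite{Nish}.
Here it has to be applied to the group rather than to the orbit, since the real points of a complex orbit include all real forms.
\end{remark}

\section{Complex contractions and real forms}\label{SecForms}

The first part of the next theorem is folklore, and the second is its immediate analogue. The essential part is the third one.

\begin{theorem}\label{ThForms}
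{\rm1)} Over~$\CC$ the rank criteria are sufficient for a contraction to exist.

{\rm2)} If $\g\succcurlyeq_0\g_0$, then $\g\otimes\CC\to\g_0\otimes\CC$.

{\rm3)} If $\g\succcurlyeq_0\g'$ and $\g'\succcurlyeq_0\g$, then the real algebras $\g$ and $\g'$ are isomorphic.
\end{theorem}

\begin{proof}
Let $O$ be the complex orbit of~$\mu$. Its closure $\bar O$ is defined over~$\K$.
If $\mu_0\notin\bar O$, then the ideal of~$\bar O$ contains a module~$W$ of polynomials which do not all vanish at~$\mu_0$.
Evaluation at~$\nu$ is a covariant operator $W\to\K$, and its square is a covariant form.
Both have rank~$0$ at~$\mu$ and rank~$1$ at~$\mu_0$. This proves 1) and~2).

In 3) let $\g'=(V,\mu')$. By 2), $\mu'=U_0\cdot\mu$ for some $U_0\in GL(V_\CC)$.
Assuming that $\g\not\cong\g'$, we construct a covariant form with different signatures at $\mu$ and~$\mu'$.

Let $S$ be the automorphism group of $\g\otimes\CC$, and let $\tilde S$ be the group of its linear and antilinear automorphisms.
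Let $\sigma_1$ be the complex conjugation of~$V_\CC$ and put $\sigma_2=U_0^{-1}\sigma_1U_0$.
These involutions belong to~$\tilde S$, and their fixed algebras are isomorphic to $\g$ and~$\g'$. Hence they are not conjugate in~$\tilde S$.

The group $\tilde S$ has finitely many components. So each of its compact subgroups is conjugate, by the identity component, into a given maximal compact subgroup \cite[Chapter~XV]{Hoch}.
Multiplying $U_0$ on the right by an element of~$S$, we may assume that $\sigma_1$ and $\sigma_2$ lie in one maximal compact subgroup~$\tilde K$.
Characters separate the conjugacy classes of~$\tilde K$ and are real on involutions.
Therefore there is a representation~$\rho$ of~$\tilde K$ on a Euclidean space $(E_0,\beta)$ by orthogonal maps such that
\[
\tr\rho(\sigma_1)\ne\tr\rho(\sigma_2).
\]
Put $E=E_0\otimes\CC$ and extend $\beta$ bilinearly.
The group $K=\tilde K\cap S$ is a compact form of the quotient of~$S$ by its unipotent radical.
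So $\rho|_K$ extends uniquely to a rational action of this quotient on~$E$, and the action preserves~$\beta$.
Let $\hat\sigma_j$ be the composition of $\rho(\sigma_j)$ with the complex conjugation of~$E$.
Uniqueness of the extension gives $\hat\sigma_1a\hat\sigma_1=\bar a$ on~$E$ for all $a\in S$. Moreover, $\hat\sigma_2=a_0\hat\sigma_1$, where $a_0=U_0^{-1}\bar U_0\in K$.
The fixed space $E_j$ of~$\hat\sigma_j$ is the sum of the $(+1)$-eigenspace of $\rho(\sigma_j)$ in~$E_0$ and $i$ times its $(-1)$-eigenspace. Thus
\begin{equation}\label{EqSig}
\sig(\beta|_{E_j})=\tr\rho(\sigma_j),\quad j=1,2.
\end{equation}

Consider the homogeneous vector bundle on $O=GL(V_\CC)/S$ with fiber~$E$.
Its sections are the regular maps $f\colon GL(V_\CC)\to E$ with $f(Ua)=a^{-1}f(U)$ for $a\in S$.
Call a section real if $f(\bar U)=\hat\sigma_1f(U)$. Real sections span all sections over~$\CC$, and they satisfy $f(1)\in E_1$ and $f(U_0)\in E_2$.
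Since $O$ is quasi-affine, the bundle is generated by its sections.
Hence there is a module~$W_1$ of real sections whose values span~$E$ at every point.

The functions $\beta(f,f')$ with $f,f'\in W_1$ are regular on~$O$.
If $J\subset\R[\bar O]$ is the ideal of $\bar O\setminus O$, then $J^l\beta(W_1,W_1)\subset\R[\bar O]$ for some~$l$.
Choose a module $W_2\subset J^l$ without common zeros on~$O$, and let $W$ be the span of $W_2W_1$. The formula
\[
Q(U\cdot\mu)(w,w')=\beta(w(U),w'(U)),\quad w,w'\in W,
\]
defines a real covariant form on~$\bar O$, which we extend to~$\A$.
The forms $Q(\mu)$ and $Q(\mu')$ are the pullbacks of~$\beta$ under the surjective evaluation maps $W\to E_1$ and $W\to E_2$.
By~\eqref{EqSig} their signatures differ.
\end{proof}

\begin{remark}
The description of real forms by involutions in a compact group is classical~\cite{BoS}.
Part~3) can be viewed as an equivariant counterpart of Mah\'e's theorem~\cite{Mahe}. It shows that $\succcurlyeq_0$ is a partial order on isomorphism classes.
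\end{remark}

Even over~$\CC$, the rank criteria cannot be reduced to a finite set of tensor formulas, with or without parameters.
We say that a covariant operator has \emph{order} at most~$s$ if $W$ and~$W'$ are direct sums of spaces $V^{\otimes a}\otimes(V^*)^{\otimes b}$ with $a+b\leqslant s$.
The following argument uses an idea from finite model theory, where ranks in characteristic zero are computed by counting~\cite{DGHL}.

\begin{proposition}\label{PropOrder}
For every $s$ there are two complex two-step nilpotent Lie algebras of the same dimension, neither of which is contracted to the other, at which every covariant operator of order at most~$s$ has equal ranks.
\end{proposition}

\begin{proof}
Let $s\geqslant3$. For every~$t$ there are two nonisomorphic finite graphs receiving the same number of homomorphisms from each graph of treewidth at most~$t$ \cite{CFI,Dv}.
To a graph with adjacency matrix $(a_{xy})$ assign the Lie algebra spanned by the vectors $e_x$ and $[e_x,e_y]=a_{xy}(e_{xy}-e_{yx})$, the latter being central.
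Nonisomorphic graphs give nonisomorphic algebras~\cite{Mainkar}.
We regard the algebra as a subspace of the Hermitian space with orthonormal basis $e_x$, $e_{xy}$, and extend all tensors by zero.
The entries of the bracket and of the identity map of the algebra are then fixed polynomials in the symbols $a_{xy}$ and~$\delta_{xy}$.

Let $\Phi$ have order at most~$s$. The action of scalar matrices shows that its blocks have degree at most~$2s$ in~$\mu$.
By the first fundamental theorem for $GL(V)$, they are linear combinations of tensors obtained from copies of~$\mu$ and of the identity by summation over pairs of indices.
Hence $\tr(\Phi^*\Phi)^j$ is a linear combination of sums of products of the symbols $a_{xy}$ and~$\delta_{xy}$, where each product is a cyclic chain of $2j$ links with $O(s)$ variables per link.
Such a sum counts homomorphisms from a graph of treewidth $O(s)$, uniformly in~$j$; the factors $\delta_{xy}$ contract edges, which does not increase treewidth.

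So for large~$t$ the two algebras give the same traces for all $j\geqslant1$, and hence the same rank of~$\Phi$.
They have the same dimension, because the graphs have equally many vertices and edges.
They also have the same $\dim\Der$, which is the nullity of an operator of order~$3$.
A contraction between nonisomorphic algebras strictly increases $\dim\Der$ (see~\cite{NP}), so there is none.
\end{proof}

\section{Inertia criteria for pseudo-orthogonal algebras}\label{SecOrth}

\subsection{An inequality for signatures}

Throughout this section $m\geqslant2$ is even. For $s\in\{\pm1\}^l$ and $I\subset\{1,\dots,l\}$ we write $s^I=\prod_{i\in I}s_i$.

\begin{lemma}\label{LemAverage}
Let $J\subset\{1,\dots,m\}$ have odd cardinality, and let $u$ be even, $0\leqslant u\leqslant m$.
Then the average of $s^J$ over all $s\in\{\pm1\}^m$ with $s_1+\dots+s_m=u$ has absolute value at most $u/m$.
\end{lemma}

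\begin{proof}
A uniformly distributed~$s$ can be generated as follows.
Split the indices at random into $m/2$ pairs. Choose $u/2$ of the pairs at random and give them the signs $(+,+)$. Give each of the other pairs the signs $(+,-)$ or $(-,+)$, independently and with equal probabilities.
Since $|J|$ is odd, for each splitting we can fix a pair that meets~$J$ in exactly one index.
This pair is chosen with probability $u/m$. If it is not chosen, the conditional average of~$s^J$ is zero.
\end{proof}

Let $\mathcal S$ be the space of symmetric bilinear forms on~$\R^{m+1}$.
The group $\Gamma=GL_{m+1}(\R)\times\R^*$ acts on it by
$((A,c)\cdot b)(u,v)=c\,b(A^{-1}u,A^{-1}v)$.

\begin{lemma}\label{LemKey}
Let $b,b_0\in\mathcal S$ have ranks $m+1$ and $m$. Put $\sigma=|\sig b|$ and $\tau=|\sig b_0|$, and suppose that
\begin{equation}\label{EqCondition}
|\sigma^2-\tau^2-1|\leqslant2m.
\end{equation}
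Then $\rank_\pm Q(b_0)\leqslant\rank_\pm Q(b)$ for every $\Gamma$-module~$W$ and every polynomial $\Gamma$-equivariant map $Q\colon\mathcal S\to S^2W^*$.
\end{lemma}

\begin{proof}
For $a\in\R^{m+1}$ put $Q_a=Q(\diag a)$. Products of such vectors are taken coordinatewise.
Let $w,w'\in W$ have weights $\alpha,\alpha'\in\Z^{m+1}$ with respect to the diagonal matrices. Equivariance gives
\[
Q_{t^2a}(w,w')=t^{\alpha+\alpha'}Q_a(w,w'),\quad t\in(\R^*)^{m+1}.
\]
Taking $t_i=\pm1$, we see that $Q_a(w,w')=0$ unless $\alpha\equiv\alpha'\pmod2$.
Denote by $W_I$ the sum of the weight spaces for which $\{i\mid\alpha_i\text{ is odd}\}=I$.
The decomposition $W=\bigoplus W_I$ is thus orthogonal for all~$Q_a$.

For $w,w'\in W_I$ we have $Q_{sa}(w,w')=s^{(\alpha+\alpha')/2}Q_a(w,w')$ whenever all $s_i$ are positive.
This is an identity of Laurent polynomials in~$s$, so it also holds for $s\in\{\pm1\}^{m+1}$.
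For such~$s$ define an invertible operator on~$W_I$ by $T_sw=s^{(\alpha-1_I)/2}w$, where $1_I$ is the indicator vector of~$I$. Then
\begin{equation}\label{EqTwist}
Q_{sa}(w,w')=s^IQ_a(T_sw,T_sw'),\quad w,w'\in W_I.
\end{equation}

Let $Q^I_t$ be the restriction of $Q_{(1,\dots,1,t)}$ to~$W_I$, and put
\[
\delta_I=\rank Q^I_1-\rank Q^I_0,\qquad c_I=\sig Q^I_1-\sig Q^I_0.
\]
The forms $Q_t^I$ with $t>0$ are equivalent to each other and tend to~$Q^I_0$. Hence $|c_I|\leqslant\delta_I$.
By~\eqref{EqTwist},
\[
\rank Q(b)-\rank Q(b_0)=\delta'+\delta'',\quad\text{where}\quad
\delta'=\sum_{I\not\ni m+1}\delta_I,\quad\delta''=\sum_{I\ni m+1}\delta_I.
\]

We claim that $c_I=0$ if $|I|$ is odd.
The central subgroup $\{(t\cdot1,t^2)\mid t\in\R^*\}$ of~$\Gamma$ acts trivially on~$\mathcal S$, so it preserves each form~$Q_a$.
Its element with $t=-1$ acts on~$W_I$ as $(-1)^{|I|}$.
For odd~$|I|$, therefore, all its weights on~$W_I$ are nonzero.
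The positive and negative weights give two complementary totally isotropic subspaces of~$W_I$, so every $Q_a$ has signature zero there. This proves the claim.

Denote by $f(j)$ the signature of~$Q$ at a nondegenerate form of signature~$j$, and by $f_0(u)$ its signature at a form of rank~$m$ and signature~$u$.
Let $u\geqslant0$, and let $s\in\{\pm1\}^m$ have the sum~$u$. Applying~\eqref{EqTwist} with the sign vector $(s,\pm1)$, we get
\[
f(u\pm1)-f_0(u)=\sum_{|J|\ \rm even}c_Js^J\ \pm\sum_{|J|\ \rm odd}c_{J\cup\{m+1\}}s^J,
\]
where $J\subset\{1,\dots,m\}$. The left-hand side does not depend on the choice of~$s$. Averaging over~$s$ and using Lemma~\ref{LemAverage}, we obtain
\begin{equation}\label{EqStep}
f(u\pm1)-f_0(u)=\varphi(u)\pm\psi(u),\qquad|\varphi(u)|\leqslant\delta',\qquad|\psi(u)|\leqslant\frac um\,\delta''.
\end{equation}
In particular, $f(u+1)-f(u-1)=2\psi(u)$. Adding these relations gives
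\[
f(\sigma)-f_0(\tau)=\varphi(\tau)\pm\Bigl(\psi(\tau)+2\sum_u\psi(u)\Bigr),
\]
where the sign is that of $\sigma-\tau$ and $u$ runs over the even integers strictly between $\sigma$ and~$\tau$.
In both cases $\tau+2\sum_uu=\frac12|\sigma^2-\tau^2-1|$. So \eqref{EqCondition} and~\eqref{EqStep} imply
$|f(\sigma)-f_0(\tau)|\leqslant\delta'+\delta''$.
A form and its negative lie in the same $\Gamma$-orbit, and hence
\[
|\sig Q(b)-\sig Q(b_0)|\leqslant\rank Q(b)-\rank Q(b_0).
\]
Since $2\rank_\pm=\rank\pm\sig$, this is the assertion.
\end{proof}

\subsection{The de Sitter algebra and its analogues}

As usual, $iso(p',q')=so(p',q')\ltimes\R^{p'+q'}$.

\begin{theorem}\label{ThOrth}
Let $m\geqslant4$ be even, $p+q=m+1$, $p'+q'=m$, $\sigma=|p-q|$ and $\tau=|p'-q'|$.
\begin{enumerate}\itemsep=0ex
\item[\rm1)] The relation $so(p,q)\succcurlyeq_0iso(p',q')$ holds if and only if $|\sigma^2-\tau^2-1|\leqslant2m$. This is exactly the condition given by the Killing form alone.
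\item[\rm2)] A contraction $so(p,q)\to iso(p',q')$ exists if and only if $|\sigma-\tau|=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V=\Lambda^2\R^{m+1}$. For $b\in\mathcal S$ let $u\wedge v$ act on~$\R^{m+1}$ by $w\mapsto b(v,w)u-b(u,w)v$, and put
\[
\mu_b(X,u\wedge v)=Xu\wedge v+u\wedge Xv.
\]
This bracket gives $so(p,q)$ if $b$ has the indices of inertia $(p,q)$, and $iso(p',q')$ if $b$ has the indices $(p',q')$.
The map $b\mapsto\mu_b$ is linear and is equivariant with respect to the homomorphism $\Gamma\to GL(V)$, $(A,c)\mapsto c^{-1}\Lambda^2A$.
For any covariant form~$Q$, Lemma~\ref{LemKey} therefore applies to $b\mapsto Q(\mu_b)$. This proves sufficiency in~1).

The Killing form of~$\mu_b$ is $-2(m-1)\Lambda^2b$.
For our two algebras its ranks are $\binom{m+1}2$ and $\binom m2$, and its positive indices are $pq$ and~$p'q'$.
So its inertia inequalities read $0\leqslant pq-p'q'\leqslant m$.
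As $4(pq-p'q')=2m+1-\sigma^2+\tau^2$, they are equivalent to~\eqref{EqCondition}.

If $|\sigma-\tau|=1$, a contraction is obtained by letting one diagonal entry of~$b$ tend to zero.
Conversely, suppose that a contraction exists.
A semisimple subalgebra persists, up to isomorphism, in all sufficiently close Lie algebras~\cite{PR}. Hence $so(p,q)$ has a subalgebra $\mathfrak s\cong so(p',q')$.
For even $m\geqslant4$, every faithful orthogonal representation of $so(m,\CC)$ of dimension $m+1$ is the sum of an irreducible $m$-dimensional representation and the trivial one.
So $\mathfrak s$ annihilates a nonisotropic real vector, and by dimension it is $so(p-1,q)$ or $so(p,q-1)$.
Comparing the Killing forms, we get $p'q'=(p-1)q$ or $p'q'=p(q-1)$, that is, $\tau=\sigma\pm1$.
\end{proof}

\begin{example}\label{ExDeSitter}
Take $m=4$, $\sigma=3$ and $\tau=0$. Then
\[
so(4,1)\succcurlyeq_0iso(2,2),\qquad\text{but}\qquad so(4,1)\not\to iso(2,2).
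\]
The complexifications of these ten-dimensional algebras are related by a simple In\"on\"u--Wigner contraction.
The pair satisfies all the numerical Criteria 1--16 of \cite[Theorem~1]{NP}.
Indeed, Criterion~16 is an inertia criterion.
Criteria~2 and~8 hold since $so(4,1)$ has no four-dimensional Abelian subalgebra, while $iso(2,2)$ has a four-dimensional Abelian ideal.
The others depend only on the complexifications.
\end{example}

\begin{remark}
The discrepancy grows with the dimension. For the split algebra ($\sigma=1$) only $\tau=0$ and $\tau=2$ are possible, whereas the inertia criteria admit all even $\tau\leqslant\sqrt{2m}$.
\end{remark}

\section{Criteria with auxiliary arguments}\label{SecAux}

Auxiliary arguments do make the inertia criteria stronger.

\begin{proposition}\label{PropGenerators}
If $\g_0$ is generated by $k$ elements and $\g\succcurlyeq_k\g_0$, then $\g\to\g_0$.
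\end{proposition}

\begin{proof}
Choose $n$ Lie monomials in $k$ variables whose values at a generating tuple~$x^0$ form a basis of~$\g_0$. Let $c^0$ be the structure constants of~$\g_0$ in this basis.
Let $X=X(\nu,x)$ be the matrix whose columns are the values of the same monomials at~$x$ for the bracket~$\nu$.
Put $\delta=\det X$ and $\hat c=({\rm adj}\,X)\,\nu(X\cdot,X\cdot)$, so that $\hat c=\delta\,X^{-1}\cdot\nu$ when $\delta\ne0$.
Under $U\in GL(V)$ the polynomial
\[
f_\varepsilon=\varepsilon^2\delta^2-|\hat c-\delta c^0|^2
\]
is multiplied by $(\det U)^2$. So it is a covariant form on a one-dimensional module.
For $\varepsilon>0$ it is positive at $(\mu_0,x^0)$, and hence at some point $(\mu,x)$.
At this point $\delta\ne0$ and $|X^{-1}\cdot\mu-c^0|<\varepsilon$.
\end{proof}

Thus $n$ arguments suffice, for the simple reason that they can encode a basis.
We now show that for any number of arguments independent of the dimension, the criteria can be made to give no information at all.

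\begin{theorem}\label{ThUniversal}
Let $k,r,s\geqslant1$. To every system $H=(H_1,\dots,H_r)$ of Hermitian forms on~$\CC^s$ one can assign real solvable Lie algebras $\g$ and~$\g_0$ such that
\begin{enumerate}\itemsep=0ex
\item[\rm1)] $\g\succcurlyeq_k\g_0$ and $\g\otimes\CC\to\g_0\otimes\CC$;
\item[\rm2)] $\g\to\g_0$ if and only if $H(y)=0$ for some nonzero $y\in\CC^s$.
\end{enumerate}
The dimension is bounded by a polynomial in $k$, $r$ and~$s$. The algebra~$\g_0$ depends only on these numbers, and the structure constants of~$\g$ are affine functions of~$H$ with rational coefficients.
\end{theorem}

The proof occupies the next three subsections.
We first encode~$H$ in a bracket. We then enlarge the algebra in two ways, so that its automorphisms absorb $k$ generic vectors and $k$ generic covectors.

\subsection{Construction of the algebras}

Put $E=\CC^5\oplus\CC^s$, with coordinates $(u,y)$, and $Z=\R\oplus\R^r$. We consider $Z$-valued Hermitian forms~$h$ on~$E$, in particular
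\begin{gather*}
h_H=\bigl(|u_1|^2+|u_2|^2+|u_3|^2+|u_4|^2-|u_5|^2-|y|^2,\ H(y)\bigr),\\
h_1=\bigl(|u_1|^2+|u_2|^2+|u_3|^2+|u_4|^2-|u_5|^2,\ 0\bigr),\\
h_0=\bigl(|u_1|^2+|u_2|^2-|u_3|^2-|u_4|^2,\ 0\bigr).
\end{gather*}
Let $z_1,\dots,z_{r+1}$ be the standard basis of~$Z$ and let $z_{r+2}$ be its sum.
Let $N$ be the direct sum of the real space~$E$ and a space with basis $e_j$, $e'_j$, $j=1,\dots,r+2$.
Define $\omega_h\colon\Lambda^2N\to Z$ as follows. On~$E$ it is the imaginary part of the sesquilinear form of~$h$, so that $\omega_h(iv,v)=h(v)$. Further, $\omega_h(e_j,e'_j)=z_j$, and the remaining values are zero.
The map $\omega_h$ is surjective for every~$h$.

Define an operator~$D$ on $N\oplus Z$ by
\[
D|_E=1+i,\qquad De_j=\Bigl(1+\frac1{j+3}\Bigr)e_j,\qquad De'_j=\Bigl(1-\frac1{j+3}\Bigr)e'_j,\qquad D|_Z=2.
\]
Then $D\omega_h(v,v')=\omega_h(Dv,v')+\omega_h(v,Dv')$.

\emph{First enlargement.}
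Let $\chi_1$ be the minimal polynomial of~$D$ on~$N$. Put
\[
F=(\R[t]/\chi_1)^k,\qquad X=N\oplus F,\qquad Y=Z\oplus(N\otimes F)\oplus\Lambda^2F.
\]
Let $D$ act on~$F$ as multiplication by~$t$, and on $N\otimes F$ and $\Lambda^2F$ by the Leibniz rule.
Let $\chi_2$ be the minimal polynomial of~$D$ on~$Y$, and put $C=(\R[t]/\chi_2)^k$, again with $D=t$.
The real parts of the roots of~$\chi_1$ lie in $[\frac34,\frac54]$, and those of~$\chi_2$ lie in $[\frac32,\frac52]$.

On $\m=X\oplus Y\oplus C$ consider the bracket for which $Y\oplus C$ is central and the map $\Lambda^2X\to Y$ is $\omega_h$ on $\Lambda^2N$ and the identity on $(N\otimes F)\oplus\Lambda^2F$.
This is a two-step nilpotent Lie algebra with the derivation~$D$.

\emph{Second enlargement.}
Put $M=(\m^*)^k$, and let $B=\R\oplus M$ be the unital commutative algebra with $M^2=0$. We define
\[
\g_h=\R d\ltimes(\m\otimes B),\qquad\ad_d|_{\m\otimes B}=D\otimes1,
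\]
and denote its bracket by~$\mu_h$.
The underlying space~$V$ and the operator $\Delta=\ad_d$ do not depend on~$h$.
The algebras of Theorem~\ref{ThUniversal} are $\g=\g_{h_H}$ and $\g_0=\g_{h_0}$. The statements on their dimension and structure constants are clear.

We note two properties of the construction.
\begin{enumerate}\itemsep=0ex
\item[(a)] An element $cd+v$ with $c\ne0$ and $v\in\m\otimes B$ is taken to $cd$ by an inner automorphism.
Indeed, $D$ is invertible, so one can remove first the component in $X\otimes B$ and then the component in $(Y\oplus C)\otimes B$.
\item[(b)] For any complex linear map $L\colon E\to E$ we have $\g_h\to\g_{h\circ L}$.
Indeed, $\g_{h\circ(L+\varepsilon)}\cong\g_h$ for small $\varepsilon>0$.
\end{enumerate}

\subsection{Verification of the criteria}

Let $\Gamma=GL_5(\R)\times\R^*$. An element $(A,c)$ acts as~$A$ on $\CC^5$, as~$c$ on~$Z$ and on the vectors~$e_j$, and trivially on $\CC^s$, $e'_j$, $F$, $C$ and~$d$.
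We extend this action naturally to $\m$, $M$ and~$V$.
For a symmetric form~$b$ on~$\R^5$ let $h[b]$ be the Hermitian form $(b(u,\bar u),0)$.
Then $b\mapsto\mu_{h[b]}$ is a $\Gamma$-equivariant affine map.
The forms $h_1$ and~$h_0$ correspond to forms~$b$ with the indices of inertia $(4,1)$ and $(2,2)$.

\begin{lemma}\label{LemNormal}
For any $h$ there is a dense set of tuples $(x,\xi)\in V^k\times(V^*)^k$, each of which is taken by an automorphism of~$\g_h$ to a tuple fixed by~$\Gamma$.
\end{lemma}

\begin{proof}
Let $f_a$ be the sum of the $a$th standard generators of $F$ and~$C$.
For any $v_1,\dots,v_k\in\m\otimes B$ there is a unique $B$-linear endomorphism of the Lie algebra $\m\otimes B$ that commutes with~$D$, is the identity on $N\oplus Z$ and sends $f_a$ to~$v_a$.
Indeed, the components of the~$v_a$ define $D$-equivariant maps $F\to X\otimes B$ and $C\to(Y\oplus C)\otimes B$, and the images of $N\otimes F$ and $\Lambda^2F$ are then given by the bracket.
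For $v_a=f_a$ this endomorphism is the identity. Hence it is invertible for $v_1=f_1$ and generic $v_2,\dots,v_k$.
Together with~(a), this shows that the tuples~$x$ from a dense set can be reduced to
\[
x_1=c_1d,\qquad x_a=c_ad+f_a,\quad a=2,\dots,k.
\]
These vectors are fixed by~$\Gamma$, and the automorphisms used below do not move them.

The restrictions of $\xi_1,\dots,\xi_k$ to $\m\otimes M$ define a linear map $M\to(\m^*)^k=M$, which is invertible for generic~$\xi$.
The group $GL(M)$ acts on~$\g_h$ by automorphisms, so we may assume that
\[
\xi_a(v\otimes\eta)=\eta_a(v),\qquad v\in\m,\quad\eta=(\eta_1,\dots,\eta_k)\in M.
\]
Let $\Theta$ be the derivation of~$\m$ equal to $1$ on $N\oplus(N\otimes F)$, to $2$ on~$Z$ and to $0$ on $F\oplus\Lambda^2F\oplus C$.
It commutes with~$D$. For $\eta\in M$ the map $1+\Theta\otimes\eta$ is therefore an automorphism of~$\g_h$ fixing~$d$.
Composition with it does not change~$\xi_a$ on $\m\otimes M$ and adds $\eta_a\circ\Theta$ to $\xi_a|_\m$.
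By a suitable choice of~$\eta$ we make all $\xi_a$ vanish on~$\Theta\m$.

Now $\Gamma$ acts trivially on $\R d\oplus\ker\Theta$, preserves $\Theta\m$ and preserves the pairings $\eta_a(v)$. So it fixes all~$\xi_a$.
\end{proof}

Let $Q$ be a covariant form with $k$ auxiliary arguments.
The maximum $\rank_+Q(\g_{h_0})$ is attained on a nonempty open set of tuples. By Lemma~\ref{LemNormal} it is attained at a tuple $(x,\xi)$ fixed by~$\Gamma$.
The map $b\mapsto Q(\mu_{h[b]},x,\xi)$ is then polynomial and $\Gamma$-equivariant.
Lemma~\ref{LemKey} with $m=4$, $\sigma=3$ and $\tau=0$ gives
\[
\rank_+Q(\g_{h_0})=\rank_+Q(\mu_{h_0},x,\xi)\leqslant\rank_+Q(\mu_{h_1},x,\xi)\leqslant\rank_+Q(\g_{h_1}).
\]
The same applies to~$-Q$, so $\g_{h_1}\succcurlyeq_k\g_{h_0}$.
By~(b) with $L(u,y)=(u,0)$ we have $\g_{h_H}\to\g_{h_1}$.
Hence $\g\succcurlyeq_k\g_0$, and the complex contraction exists by Theorem~\ref{ThForms}. This proves part~1) of Theorem~\ref{ThUniversal}.

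\subsection{Existence of the contraction}

If $H(y_0)=0$ and $|y_0|=1$, then $h_H\circ L=h_0$ for $L(u,y)=((u_1,u_2,0,0,u_3),u_4y_0)$. So $\g\to\g_0$ by~(b).

Conversely, suppose that $H$ has no nontrivial zero and that $\mu_p=U_p^{-1}\cdot\mu_{h_H}\to\mu_{h_0}$.
The limit is unchanged if we multiply~$U_p$ on the left by automorphisms of~$\g$, or on the right by matrices tending to the identity.
We use this freedom to reduce the problem to Hermitian forms.

\emph{Step 1.} Write $U_pd=t_pd+v_p$ with $v_p\in\m\otimes B$.
Then $t_p\tr\Delta=\tr\mu_p(d,\cdot)\to\tr\Delta>0$, so $t_p\to1$.
By~(a) we may assume that $v_p=0$. Then
\[
U_p^{-1}\Delta U_p=t_p^{-1}\mu_p(d,\cdot)\to\Delta.
\]
By Lemma~\ref{LemOrbit} we may assume that $U_p$ commutes with~$\Delta$. In particular, it preserves $X\otimes B$.

\emph{Step 2.} Consider the subspaces
\[
V_1=X\otimes M,\qquad V_2=N\oplus V_1,\qquad V_3=Y\otimes M,\qquad V_4=Z\oplus V_3.
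\]
For every~$h$ we have $[V_1,V_1]=0$, $[X\otimes B,V_1]=V_3$ and $[V_2,V_2]\subset V_4$.
After passing to a subsequence, $U_p^{-1}V_i\to V'_i$ in the Grassmannians.
Then $V'_1\subset V'_2\subset X\otimes B$ and $V'_3\subset V'_4$, and in~$\g_0$ we have
\[
[V'_1,V'_1]=0,\qquad[X\otimes B,V'_1]\subset V'_3,\qquad[V'_2,V'_2]\subset V'_4.
\]
We claim that $V'_i=V_i$ for all~$i$.

No nonzero element of~$X$ is central in~$\m$. So an element of $X\otimes B$ outside~$V_1$ acts on~$V_1$ with rank at least $\dim M>\dim X$.
On the other hand, the elements of~$V'_1$ commute with $V'_1\cap V_1$, whose codimension in~$V_1$ is at most $\dim X$.
Therefore $V'_1=V_1$, and then $V'_3=V_3$.

It follows that $V'_2=N'\oplus V_1$, where $N'\subset X$, $\dim N'=\dim N$ and $\dim[N',N']\leqslant\dim Z$.
The kernel of the bracket $\Lambda^2X\to Y$ lies in $\Lambda^2N$. So a vector of $X\setminus N$ commutes in~$X$ only with its own multiples.
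If $N'$ contained such a vector, we would get $\dim[N',N']\geqslant\dim N-1>\dim Z$.
Hence $N'=N$, which gives $V'_2=V_2$ and $V'_4=V_4$.

By Lemma~\ref{LemOrbit} for the centralizer of~$\Delta$, we may now assume that $U_p$ preserves all~$V_i$.

\emph{Step 3.} The operator $U_p$ induces operators $A_p$ on $V_2/V_1=N$ and $C_p$ on $V_4/V_3=Z$, and
\[
C_p^{-1}\omega_{h_H}(A_pv,A_pv')\to\omega_{h_0}(v,v'),\qquad v,v'\in N.
\]
Since $A_p$ commutes with~$D$, it preserves the lines $\R e_j$ and $\R e'_j$ and restricts to a complex linear operator on~$E$.
Taking $v=e_j$ and $v'=e'_j$, we see that $C_p^{-1}\R z_j\to\R z_j$ for $j=1,\dots,r+2$.
Only scalar operators preserve all these lines. By Lemma~\ref{LemOrbit}, $C_p=c_p(1+o(1))$ with $c_p\in\R^*$.
Put $L_p=|c_p|^{-1/2}A_p|_E$. Along a subsequence on which $c_p$ has constant sign,
\[
h_H(L_pv)\to\pm h_0(v),\qquad v\in E.
\]
Write $L_pv=(u_p(v),y_p(v))$. The last $r$ components give $H(y_p(v))\to0$. As $H$ has no nontrivial zero, $y_p(v)\to0$.
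Hence $h_1\circ L_p\to\pm h_0$.
But the scalar Hermitian forms $h_1\circ L_p$ have at most one negative square, while both $h_0$ and~$-h_0$ have two.
This contradiction completes the proof of Theorem~\ref{ThUniversal}.\qed

\subsection{Consequences}

\begin{corollary}\label{CorNoList}
For every $k\geqslant1$ there are real solvable Lie algebras $\g$ and~$\g_0$ of dimension $O(k^5)$ such that $\g\not\to\g_0$, although their complexifications satisfy every necessary criterion of complex contractions and the algebras themselves satisfy every inertia criterion with $k$ auxiliary arguments.
\end{corollary}

\begin{proof}
Take $r=s=1$ and $H(y)=|y|^2$. Then $\dim\m=O(k^2)$ and $\dim M=O(k^3)$.
\end{proof}

\begin{corollary}
For every $k$ and every closed semialgebraic set $\Sigma\subset\R^l$ there are a Lie algebra~$\g_0$ and Lie algebras $\g(a)$, depending polynomially on $a\in\R^l$, such that $\g(a)\succcurlyeq_k\g_0$ for all~$a$, while $\g(a)\to\g_0$ exactly for $a\in\Sigma$.
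\end{corollary}

\begin{proof}
By the finiteness theorem \cite[Theorem~2.7.2]{BCR}, $\Sigma=\bigcup_i\{a\mid f_{ij}(a)\geqslant0\text{ for all }j\}$ for finitely many polynomials~$f_{ij}$, $j\geqslant1$.
The Hermitian forms $|y_{ij}|^2-f_{ij}(a)|y_{i0}|^2$ have a common nontrivial zero if and only if $a\in\Sigma$.
\end{proof}

Recall that $\exists\R$ is the class of problems reducible in polynomial time to the real solvability of polynomial equations with integer coefficients. It contains NP.

\begin{corollary}\label{CorER}
Deciding whether $\g\to\g_0$ for real Lie algebras with rational structure constants is $\exists\R$-complete.
For each fixed~$k$ it remains $\exists\R$-hard for pairs of solvable algebras which are known to satisfy $\g\succcurlyeq_k\g_0$.
\end{corollary}

\begin{proof}
Membership in a real orbit closure is a problem in $\exists\R$ \cite{BC,BILPS}.
It is $\exists\R$-hard to decide whether a system of quadratic equations has a solution~$x$ in the unit ball~\cite{Schaefer}.
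Homogenize the system with a variable~$x_0$ and add the equation $|x|^2+x'^2=x_0^2$ with one more variable~$x'$.
We obtain real quadratic forms~$P_j$ that have a common nontrivial zero if and only if the initial problem is solvable.

Let $H$ consist of the Hermitian forms $P_j({\rm Re}\,y)+P_j({\rm Im}\,y)$ and ${\rm Im}(y_a\bar y_b)$.
Its zeros are the complex multiples of the real zeros of the~$P_j$.
The algebras of Theorem~\ref{ThUniversal} are computed from~$H$ in polynomial time.
\end{proof}

\section{Conclusion}

The three types of criteria have different ranges.
Ranks determine complex contractions, although their tensor order cannot be bounded.
Indices of inertia determine, in addition, real isomorphism classes. They do not determine real contractions, even with a bounded number of auxiliary arguments.
Isotropy of systems of quadratic forms determines contractions over both fields.
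Thus the criterion of~\cite{NP} whose generalization captures the real case is the one on Abelian subalgebras, rather than the one on Killing forms.
The proofs of Theorems~\ref{ThComplete} and~\ref{ThForms} use neither skew-symmetry nor the Jacobi identity, so they also apply to associative, Jordan and other algebras.

The complete criterion is an infinite family of conditions, and we give no bound on the size of the system~$Q_\g$.
By Corollary~\ref{CorER}, no complete criterion can be checked in polynomial time unless ${\rm P}=\exists\R$.

Several problems remain.
By~\cite{NP} and Example~\ref{ExDeSitter}, the least dimension in which $\succcurlyeq_0$ differs from the contraction order lies between five and ten. What is its value?
Proposition~\ref{PropGenerators} and Corollary~\ref{CorNoList} show that the number of auxiliary arguments needed in dimensions up to~$n$ lies between ${\rm const}\cdot n^{1/5}$ and~$n$ for large~$n$. What is its true order?
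It would also be useful to find small explicit systems~$Q_\g$ for the simple Lie algebras.

\end{document}
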